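\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ipI}[1]{\langle #1\rangle_{\mathbb I}}
\def\bC{\mathbb{C}}
\def\ri{{\rm i}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\fM{\mathfrak{M}}
\def\fN{\mathfrak{N}}
\def\fP{\mathfrak{P}}
\def\fD{\mathfrak{D}}
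\def\bfR{\mathbf{R}}
\def\reg{\mathrm{reg}}
\def\red{\mathrm{red}}
\def\id{\mathrm{id}}
\def\ad{\mathrm{ad}}
\def\Ad{\mathrm{Ad}}
\def\eps{\varepsilon}
\def\dt{\left.\frac{d}{dt}\right|_{t=0}}

\begin{document}

\title{Canonical form and reduction of the brackets on doubles of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Feh\'er computed the reduced Poisson brackets and equations of motion of the cotangent bundle,
the Heisenberg double and the quasi-Poisson double of a compact Lie group, using two gauge slices for each double.
We give a shorter proof of all these formulas. It rests on the observation that, on invariant functions,
each of the three brackets has the two-term form of the canonical bracket of mechanics, provided that
derivatives are taken along symmetric translations. At a regular diagonal element, a symmetric translation
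in an off-diagonal direction is an infinitesimal conjugation, and the operator that converts
one into the other is the dynamical $r$-matrix. A single substitution then gives the six reduced brackets
and the six evolution equations.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{S:1}

Many integrable many-body models are quotients of simple systems with a large symmetry group.
The Sutherland model comes in this way from free motion on the unitary group \cite{KKS},
and its spin extensions \cite{LX} have a similar origin \cite{Res}.
In \cite{F}, Feh\'er studied such quotients for a compact, connected and simply connected Lie group $G$
with simple Lie algebra $\cG$. His phase spaces are
\be
\cM = G\times \cG, \qquad \fM = G\times B \simeq G\times \fP, \qquad \fD = G\times G,
\ee
namely the cotangent bundle, the Heisenberg double \cite{STS} and the internally fused quasi-Poisson double \cite{AKSM}.
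Here $B$ is the Poisson--Lie dual of $G$ and $\fP=\exp(\ri\cG)$.
The group acts on pairs by simultaneous conjugation, and the gauge can be partially fixed by diagonalizing
either member of the pair. This gives six gauge slices.
The main result of \cite{F} expresses, on each slice, the bracket of invariant functions and the
equations of motion in terms of a dynamical $r$-matrix \cite{EV}.
Our purpose is to obtain this result, in its full generality, from one short argument.

\subsection*{The argument in outline}
Let $\partial_1$ and $\partial_2$ be the $\cG$-valued derivatives along symmetric translations of the two variables.
On $\cG$ this is the ordinary gradient, and on $G$ it is the average of the left and right derivatives.
We show that on each of the three doubles the invariant functions satisfy
\be
\{\cF,\cH\} = \pm\bigl(\ip{\partial_1\cF,\partial_2\cH} - \ip{\partial_1\cH,\partial_2\cF}\bigr).
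\label{canI}\ee
The verification takes a few lines in each case and involves no gauge fixing.
Formula \eqref{canI} treats the two variables alike, up to sign, so it does not matter which of them we diagonalize.
Call that variable $x$ and the other one $y$. If $F$ is the restriction of $\cF$ to the slice, then
\be
\partial_x\cF = \partial_x F - \bfR(x)\,\delta_y F,
\label{subsI}\ee
where $\delta_y$ is the derivative along conjugations of $y$ and $\bfR(x)$ is the dynamical $r$-matrix.
Inserting \eqref{subsI} into \eqref{canI} proves our Theorem \ref{thm:main}.
The statements of \cite{F} are its six special cases, listed below together with the sign $\eps$ that occurs in the theorem.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccclc}
double & slice & $\eps$ & $\bfR(x)$ & statement in \cite{F} & proved here as\\ \hline
$\cM$ & $(Q,J)$ & $+1$ & $\cR(Q)$ & Theorem 2.1, Proposition 2.3 & Theorem \ref{thm:cot}(i)\\
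$\cM$ & $(g,\lambda)$ & $-1$ & $r(\lambda)$ & Theorem 2.4, Proposition 2.6 & Theorem \ref{thm:cot}(ii)\\
$\fM$ & $(Q,b)$ & $+1$ & $\cR(Q)$ & Theorem 3.5, Propositions 3.7, 3.8 & Theorem \ref{thm:Heis}(i)\\
$\fM$ & $(g,\Gamma)$ & $-1$ & $2\ri\cR(\Gamma^2)$ & Theorem 3.10, Proposition 3.12 & Theorem \ref{thm:Heis}(ii)\\
$\fD$ & $(Q,g)$ & $-1$ & $\cR(Q)$ & Theorem 4.3, Proposition 4.4 & Theorem \ref{thm:quasi}(i)\\
$\fD$ & $(g,Q)$ & $+1$ & $\cR(Q)$ & Theorem 4.3, Proposition 4.4 & Theorem \ref{thm:quasi}(ii)
\end{tabular}
\end{center}

\subsection*{Relation to earlier work}
The general method, which is to eliminate the derivatives transversal to the slice by means of invariance, is that of \cite{F}
and of its predecessors \cite{F20,F21}. In \cite{F} it is carried out separately for each theorem.
The proof of Theorem 2.4 there invokes the classical dynamical Yang--Baxter equation.
The proof of Theorem 3.10 first solves the invariance condition in triangular components (Lemma 3.9),
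and then cancels the leftover terms against the Sklyanin form of the Poisson--Lie bracket of $G$.
None of these steps is needed below.
The proofs of Theorems 2.1 and 3.5 were already short, and there our gain is only that they no longer require a reduction of their own.
The later paper \cite{F24} returns to the first slice of the Heisenberg double in the variables of $G\times\fP$.
We borrow from it the complex derivative $\cD$ and the identity \eqref{cDb}, whose $\mathrm{U}(n)$ case is in \cite{F20}.

Formula \eqref{canI} has several precursors. That the constant $r$-matrix drops out of the bracket of
invariant functions is familiar from the work of Fock and Rosly \cite{FR}.
Explicit formulas free of it, symmetrized in one of the variables and containing two further terms,
are given in \cite[Lemma 3.1]{F21} for the holomorphic Heisenberg double of $\mathrm{GL}(n,\bC)$,
and in \cite[Proposition 4.2]{F} for $\fD$.
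For $\fD$, one may also view \eqref{canI} as a version of Goldman's intersection formula \cite{Gol} on the punctured torus.
Symmetric translations are standard in the theory of group valued moment maps \cite{AKSM,AMM}, and
dynamical $r$-matrices are known to arise from cross-sections and gauge fixings \cite{AKSM,MS,Xu}.
What we add is the common form \eqref{canI} of the three brackets, and its use for treating both slices at once.

\subsection*{Layout and notations}
Section \ref{S:2} contains the reduction. Sections \ref{S:3}, \ref{S:4} and \ref{S:5} establish \eqref{canI} for the three doubles
and write out the consequences in the notation of \cite{F}.
We start from the same unreduced brackets as \cite{F}, and use none of its lemmas.
For completeness, Appendix \ref{sec:A} derives the bracket on $G\times B$ from the original definition of the Heisenberg double.

We use matrix notation for translations and for the adjoint action.
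The symbol $\ip{-,-}$ denotes a positive multiple of the Killing form of $\cG^\bC$, and $\ipI{-,-}$ is its imaginary part.
We fix a maximal torus $G_0<G$ with Lie algebra $\cG_0$, and write $X=X_0+X_\perp$ according to the
orthogonal decomposition $\cG=\cG_0+\cG_\perp$ or its complexification.
All functions are real and smooth. A function $f$ on $G$ has the $\cG$-valued derivatives given by
\be
\ip{X,\nabla f(g)}+\ip{X',\nabla' f(g)} = \dt f(e^{tX}ge^{tX'}), \qquad X,X'\in\cG,
\ee
and $\nabla f = g(\nabla' f)g^{-1}$. A subscript on a derivative indicates the variable on which it acts.

\section{Reduction of a canonical bracket}
\label{S:2}

Let $\cX$ be one of the manifolds $\cG$, $G$ and $\fP=\exp(\ri\cG)\subset G^\bC$, on which $G$ acts by conjugation.
Its diagonal part $\cX_0$ is $\cG_0$, $G_0$ or $\exp(\ri\cG_0)$, respectively.
An element $x\in\cX_0$ is called regular if $\ad_x$ (in the first case) or $\Ad_x-\id$ (in the other two)
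is invertible on $\cG_\perp^\bC$. Such elements form an open subset $\cX_0^\reg$ of $\cX_0$, and their
orbits fill a dense open subset $\cX^\reg$ of $\cX$. For regular $x$, the rational and trigonometric dynamical $r$-matrices are
the complex linear operators
\be
r(x)X := (\ad_x)^{-1}X_\perp, \qquad
\cR(x)X := \tfrac12(\Ad_x+\id)(\Ad_x-\id)^{-1}X_\perp .
\ee
For $X\in\cG$, we define the \emph{symmetric translation} $\sigma_x(X)\in T_x\cX$, at any $x\in\cX$, as the initial velocity of
the curve shown in the following table. The last column defines $\bfR(x)$ for $x\in\cX_0^\reg$.
\be
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
\cX & \text{curve} & \sigma_x(X) & \bfR(x)\\ \hline
\cG & x+tX & X & r(x)\\
G & e^{tX/2}xe^{tX/2} & \frac12(Xx+xX) & \cR(x)\\
\fP & e^{\ri tX}xe^{\ri tX} & \ri(Xx+xX) & 2\ri\cR(x)
\end{array}
\label{table}\ee
If $x\in\cX_0$ and $X\in\cG_0$, then the curve stays in $\cX_0$. The next lemma deals with the remaining directions.

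\begin{lem}\label{lem:R}
For $x\in\cX_0^\reg$, the operator $\bfR(x)$ is antisymmetric, maps $\cG$ into $\cG_\perp$, and satisfies
\be
\sigma_x(X) = [x,\bfR(x)X], \qquad \forall X\in\cG_\perp.
\label{key}\ee
\end{lem}
\begin{proof}
In the three cases, write $x$ as $q$, $e^q$ or $e^{\ri q}$ with $q\in\cG_0$. Then $\bfR(x)$ vanishes on $\cG_0$, and
on $\cG_\perp$ it equals $(\ad_q)^{-1}$, $\frac12\coth(\frac12\ad_q)$ or $\cot(\frac12\ad_q)$.
These are real odd functions of the real antisymmetric operator $\ad_q$, which gives the first two claims.
For $\cX=\cG$, equation \eqref{key} is the definition of $r(x)$. In the other two cases it follows from
\[
[x,\cR(x)X] = \bigl((\Ad_x-\id)\cR(x)X\bigr)x = \tfrac12(\Ad_xX+X)x = \tfrac12(xX+Xx). \qedhere
\]
\end{proof}

For a function $f$ on $\cX$, define the $\cG$-valued derivatives $\partial f$ and $\delta f$ by
\be
\ip{X,\partial f(x)} := df(\sigma_x(X)), \qquad \ip{X,\delta f(x)} := df([X,x]), \qquad \forall X\in\cG.
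\label{ders}\ee
In particular, on $\cX=G$ we have
\be
\partial f = \tfrac12(\nabla f+\nabla' f), \qquad \delta f = \nabla f-\nabla' f.
\label{onG}\ee
Let $\cY$ also be one of $\cG$, $G$, $\fP$. A function $\cF$ of $(x,y)\in\cX\times\cY$ that is invariant under
simultaneous conjugation obeys
\be
\delta_x\cF+\delta_y\cF=0.
\label{inv}\ee
When the first factor is $G$ and the variables are labeled by $1$ and $2$, this reads
\be
\delta_2\cF = \nabla_1'\cF-\nabla_1\cF.
\label{inv12}\ee

\begin{defn}\label{def:can}
We call a bracket on $\cX\times\cY$ \emph{canonical with sign} $\eps\in\{\pm1\}$ if
\be
\eps\{\cF,\cH\} = \ip{\partial_x\cF,\partial_y\cH}-\ip{\partial_x\cH,\partial_y\cF}
\label{can}\ee
holds for all $G$-invariant functions $\cF,\cH$ on any $G$-stable open subset.
\end{defn}

Nothing is required of functions that are not invariant.
Exchanging the two factors preserves this property and reverses the sign.
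It is therefore enough to consider the slice $\cX_0^\reg\times\cY$.

Let $F$ and $H$ be the restrictions to this slice of $\cF,\cH\in C^\infty(\cX^\reg\times\cY)^G$.
(As is well known, these restrictions are precisely the functions on the slice invariant under the normalizer $\fN$ of $G_0$.)
The \emph{reduced bracket} $\{F,H\}_\red$ is the restriction of $\{\cF,\cH\}$.
A vector field on the slice gives a \emph{reduced evolution equation} for $H$ if the derivative of every such $F$ along it is $\{F,H\}_\red$.
Derivatives of $F$ with respect to the diagonal variable are $\cG_0$-valued, and are defined by taking only $X\in\cG_0$.
Thus, on the slice,
\be
\partial_xF=(\partial_x\cF)_0,\qquad \partial_yF=\partial_y\cF,\qquad \delta_yF=\delta_y\cF.
\ee

\begin{thm}\label{thm:main}
For a bracket that is canonical with sign $\eps$, the reduced bracket on $\cX_0^\reg\times\cY$ is given by
\be
\eps\{F,H\}_\red = \ip{\partial_xF,\partial_yH}-\ip{\partial_xH,\partial_yF}
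+\ip{\delta_yF,\bfR(x)\partial_yH}+\ip{\partial_yF,\bfR(x)\delta_yH}.
\label{red}\ee
If $\cY=G$, this can be written as
\be
\eps\{F,H\}_\red = \ip{\partial_xF,\nabla_yH}-\ip{\partial_xH,\nabla_yF}
+\ip{\nabla_yF,\bfR(x)\nabla_yH}-\ip{\nabla_y'F,\bfR(x)\nabla_y'H}.
\label{redG}\ee
For any $\cY$, the Hamiltonian $H(x,y)=\phi(y)$ with $\phi\in C^\infty(\cY)^G$ has the reduced evolution equation
\be
\dot x = \eps\,\sigma_x\bigl((\partial\phi(y))_0\bigr), \qquad \dot y = \eps\,[\bfR(x)\partial\phi(y),y].
\label{evol}\ee
\end{thm}
\begin{proof}
For $X\in\cG_\perp$, Lemma \ref{lem:R} and \eqref{inv} give
\[
\ip{X,\partial_x\cF} = -\ip{\bfR(x)X,\delta_x\cF} = \ip{\bfR(x)X,\delta_yF} = -\ip{X,\bfR(x)\delta_yF}.
\]
Hence $\partial_x\cF=\partial_xF-\bfR(x)\delta_yF$. Substituting this and its analogue for $\cH$ into \eqref{can},
and using the antisymmetry of $\bfR(x)$, we get \eqref{red}.

For $\cY=G$, insert \eqref{onG} into \eqref{red}. The mixed terms cancel from the last two summands.
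In the first two only $\cG_0$-components matter, and $(\partial_yF)_0=(\nabla_yF)_0$ because
$(\delta_yF)_0=-(\delta_x\cF)_0=0$ for $x\in\cX_0$. This proves \eqref{redG}.

Finally, if $H=\phi(y)$, then $\partial_xH=\delta_yH=0$, and so
\be
\eps\{F,H\}_\red = \ip{\partial_xF,(\partial\phi)_0}+\ip{\delta_yF,\bfR(x)\partial\phi}.
\ee
By \eqref{ders}, this says that $\{F,H\}_\red$ is the derivative of $F$ along \eqref{evol}.
\end{proof}

In the applications we keep the original order of the two variables. As in \cite{F}, the reduced bracket
carries a prime when the second variable is the diagonal one.

\section{The cotangent bundle}
\label{S:3}

In right-trivialization, the Poisson bracket of $\cM=T^*G\simeq G\times\cG$ at the point $(g,J)$ is
\be
\{\cF,\cH\} = \ip{\nabla_1\cF,d_2\cH}-\ip{\nabla_1\cH,d_2\cF}+\ip{J,[d_2\cF,d_2\cH]},
\label{PBcot}\ee
where $d_2$ is the gradient with respect to $J$. Here $\partial_2\cF=d_2\cF$ and $\delta_2\cF=[J,d_2\cF]$.

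\begin{prop}\label{prop:cot}
The bracket \eqref{PBcot} is canonical with sign $+1$.
\end{prop}
\begin{proof}
The last term of \eqref{PBcot} is $\ip{\delta_2\cF,\partial_2\cH}$. For invariant functions, \eqref{inv12} therefore gives
\be
\{\cF,\cH\} = \ip{\nabla_1'\cF,\partial_2\cH}-\ip{\nabla_1\cH,\partial_2\cF}.
\label{two}\ee
Applying \eqref{two} to both terms of $\{\cF,\cH\}=\frac12(\{\cF,\cH\}-\{\cH,\cF\})$, we obtain \eqref{can} with $\eps=1$.
\end{proof}

\begin{thm}\label{thm:cot}
{\rm (i)} At $(Q,J)\in G_0^\reg\times\cG$, the reduced bracket of $\cM$ is
\be
\{F,H\}_\red = \ip{\nabla_1F,d_2H}-\ip{\nabla_1H,d_2F}+\ip{J,[\cR(Q)d_2F,d_2H]+[d_2F,\cR(Q)d_2H]},
\ee
and $\varphi\in C^\infty(\cG)^G$ generates $\dot Q=(d\varphi(J))_0Q$, $\dot J=[\cR(Q)d\varphi(J),J]$.

{\rm (ii)} At $(g,\lambda)\in G\times\cG_0^\reg$, it is
\be
\{F,H\}'_\red = \ip{\nabla_1F,d_2H}-\ip{\nabla_1H,d_2F}+\ip{\nabla_1'F,r(\lambda)\nabla_1'H}-\ip{\nabla_1F,r(\lambda)\nabla_1H},
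\ee
and $h\in C^\infty(G)^G$ generates $\dot g=[g,r(\lambda)\nabla h(g)]$, $\dot\lambda=-(\nabla h(g))_0$.
\end{thm}
\begin{proof}
Part (i) is \eqref{red} and \eqref{evol} with $x=Q$ and $\eps=1$, since $\ip{\delta_2F,X}=\ip{J,[d_2F,X]}$.
Part (ii) is \eqref{redG} and \eqref{evol} with $x=\lambda$ and $\eps=-1$; note that $\partial h=\nabla h$ for a class function $h$.
\end{proof}

\section{The Heisenberg double}
\label{S:4}

\subsection{The unreduced bracket}
Choose positive roots, let $\cG^\bC_>$ be the sum of their root spaces, and put $\cB:=\ri\cG_0+\cG_>^\bC$.
Then $\cG^\bC=\cG+\cB$ is a direct sum of two real subalgebras that are isotropic for $\ipI{-,-}$.
We write $Z=Z_\cG+Z_\cB$ accordingly, and let $B<G^\bC$ be the connected subgroup with Lie algebra $\cB$.
The anti-automorphism $(X+\ri Y)^\tau:=-X+\ri Y$, where $X,Y\in\cG$, lifts to $G^\bC$.
By the Iwasawa and Cartan decompositions \cite{Knapp}, the map
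\be
b\mapsto L:=bb^\tau
\ee
is a diffeomorphism from $B$ onto $\fP$. The dressing action of $G$ on $B$ is the action that this map turns into conjugation.
We identify $\fM=G\times B$ with $G\times\fP$ in this way. The resulting simultaneous conjugation is the action with which
the reduction theorems of \cite{F} are formulated.

A function $\cF(g,b)$ has $\cB$-valued derivatives $D_1\cF,D_1'\cF$ and $\cG$-valued derivatives $D_2\cF,D_2'\cF$, defined by
\be
\ipI{X,D_1\cF}+\ipI{X',D_1'\cF}+\ipI{Z,D_2\cF}+\ipI{Z',D_2'\cF} = \dt\cF(e^{tX}ge^{tX'},e^{tZ}be^{tZ'})
\ee
for $X,X'\in\cG$ and $Z,Z'\in\cB$. The Poisson bracket of the Heisenberg double is (see Appendix \ref{sec:A})
\be
\{\cF,\cH\} = \ipI{D_2'\cF,b^{-1}(D_2\cH)b}-\ipI{D_1'\cF,g^{-1}(D_1\cH)g}+\ipI{D_1\cF,D_2\cH}-\ipI{D_1\cH,D_2\cF}.
\label{PBH}\ee

Let us compare these derivatives with those of Section \ref{S:2}. Pairing with elements of $\cG$ shows that
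\be
D_1\cF=(g(D_1'\cF)g^{-1})_\cB, \qquad D_1\cF-\ri\nabla_1\cF\in\cG, \qquad D_1'\cF-\ri\nabla_1'\cF\in\cG.
\label{D1}\ee
For the second variable, put $\cD\cF:=\partial_2\cF+\ri\delta_2\cF$. We claim that
\be
D_2\cF=(\cD\cF)_\cG, \qquad \cD\cF=b(D_2'\cF)b^{-1}.
\label{cDb}\ee
Indeed, by \eqref{ders}, $\ipI{Z,\cD\cF}$ is the derivative of $\cF$ along $\dot L=ZL+LZ^\tau$ for every $Z\in\cG^\bC$.
Taking $Z\in\cB$ gives the first equality.
Likewise, $\ipI{Z,b^{-1}(\cD\cF)b}$ is the derivative along $\dot L=b(Z+Z^\tau)b^\tau$. It equals $\ipI{Z,D_2'\cF}$
for $Z\in\cB$ by definition, and for $Z\in\cG$ because both vanish. This gives the second equality.
By \eqref{D1}, \eqref{cDb} and isotropy, the four terms of \eqref{PBH} combine into
\be
\{\cF,\cH\} = \ipI{\cD\cF+g(D_1'\cF)g^{-1},\,D_2\cH-D_1\cH}.
\label{PBH1}\ee

\begin{prop}\label{prop:Heis}
The bracket \eqref{PBH} is canonical with sign $+1$.
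\end{prop}
\begin{proof}
Let $\cF$ and $\cH$ be invariant, and write $D_1'\cF=k+\ri\nabla_1'\cF$ with $k\in\cG$. By \eqref{inv12},
\[
\cD\cF+g(D_1'\cF)g^{-1} = \partial_2\cF+\ri\nabla_1'\cF+gkg^{-1} = D_1'\cF+A,
\qquad A:=\partial_2\cF+gkg^{-1}-k\in\cG.
\]
Insert this into \eqref{PBH1}. Since $\cG$ and $\cB$ are isotropic, we find
\[
\begin{aligned}
\{\cF,\cH\} &= \ipI{D_1'\cF,\cD\cH}-\ip{A,\nabla_1\cH}\\
&= \ip{\nabla_1'\cF,\partial_2\cH}+\ip{k,\delta_2\cH}-\ip{\partial_2\cF,\nabla_1\cH}-\ip{k,\nabla_1'\cH-\nabla_1\cH}.
\end{aligned}
\]
The terms containing $k$ cancel, by \eqref{inv12} for $\cH$. What remains is \eqref{two}, and we antisymmetrize as before.
\end{proof}

\subsection{The two reductions}
Let $B_0^\reg$ be the set of regular elements of $\exp(\ri\cG_0)<B$. For $b=\Gamma\in B_0^\reg$ we have $L=\Gamma^2$,
so these elements correspond to $\fP_0^\reg$. In the next theorem, the derivative with respect to the diagonal variable
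is $D_1F\in\ri\cG_0$ in (i) and $D_2F\in\cG_0$ in (ii).

\begin{thm}\label{thm:Heis}
{\rm (i)} At $(Q,b)\in G_0^\reg\times B$, the reduced bracket of $\fM$ is
\be
\begin{aligned}
\{F,H\}_\red &= \ipI{D_1F,D_2H}-\ipI{D_1H,D_2F}\\
&\quad+\ipI{\cR(Q)(bD_2'Hb^{-1})_\cB,D_2F}-\ipI{\cR(Q)(bD_2'Fb^{-1})_\cB,D_2H},
\end{aligned}
\label{H1}\ee
and $\phi\in C^\infty(B)^G$ generates
\be
\dot Q=(D\phi(b))_0Q, \qquad \dot L=[\cR(Q)D\phi(b),L].
\label{H1evol}\ee
The last equation is equivalent to $\dot b=b\bigl(b^{-1}(\cR(Q)D\phi(b))b\bigr)_\cB$.

{\rm (ii)} At $(g,\Gamma)\in G\times B_0^\reg$, it is
\be
\begin{aligned}
\{F,H\}'_\red &= \ip{\nabla_1F,D_2H}-\ip{\nabla_1H,D_2F}\\
&\quad+2\ip{\nabla_1'F,\cR(\Gamma^2)(\ri\nabla_1'H)}-2\ip{\nabla_1F,\cR(\Gamma^2)(\ri\nabla_1H)},
\end{aligned}
\label{H2}\ee
and, with $P:=\Gamma^2$, the function $h\in C^\infty(G)^G$ generates
\be
\dot g=2[g,\cR(P)(\ri\nabla h(g))], \qquad \dot P=-2\ri(\nabla h(g))_0P.
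\label{H2evol}\ee
\end{thm}
\begin{proof}
(i) Apply Theorem \ref{thm:main} with $x=Q$ and $\eps=1$. As $D_1F=\ri\partial_1F\in\cB$, we have
$\ip{\partial_1F,\partial_2H}=\ipI{D_1F,\cD H}=\ipI{D_1F,D_2H}$.
The operator $\cR(Q)$ is complex linear and preserves both $\cG$ and $\cB$. The last two terms of \eqref{red} therefore add up to
\[
\ipI{\cD F,\cR(Q)\cD H} = \ipI{(\cD F)_\cG,\cR(Q)(\cD H)_\cB}-\ipI{\cR(Q)(\cD F)_\cB,(\cD H)_\cG},
\]
which is the second line of \eqref{H1} by \eqref{cDb}.
For invariant $\phi$ we have $\delta\phi=0$, so $\partial\phi=\cD\phi=D\phi$ and \eqref{evol} is \eqref{H1evol}.
Finally, for $X\in\cG$ and $Z=b^{-1}Xb$, the equation $\dot b=bZ_\cB$ gives $\dot L=b(Z+Z^\tau)b^\tau=[X,L]$,
because $Z_\cG+(Z_\cG)^\tau=0$.

(ii) Take $x=P$ and $\eps=-1$. For $X\in\cG_0$, the curve $e^{\ri tX}Pe^{\ri tX}$ corresponds to $e^{\ri tX}\Gamma$, and
so $\partial_2F=D_2F$. Now \eqref{H2} is \eqref{redG}, and \eqref{H2evol} is \eqref{evol}.
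\end{proof}

\section{The quasi-Poisson double}
\label{S:5}

The quasi-Poisson bracket of the internally fused double $\fD=G\times G$ \cite{AKSM}, in the conventions of \cite[Section 4]{F},
is $\{\cF,\cH\}=\frac12(T(\cF,\cH)-T(\cH,\cF))$, where
\be
T(\cF,\cH) = -\ip{\nabla_1'\cF,\nabla_2\cH+\nabla_2'\cH}+\ip{\nabla_1\cF,\nabla_2\cH-\nabla_2'\cH}
+\ip{\nabla_1'\cF,\nabla_1\cH}+\ip{\nabla_2\cF,\nabla_2'\cH}.
\label{T}\ee

\begin{prop}\label{prop:quasi}
The bracket of $\fD$ is canonical with sign $-1$.
\end{prop}
\begin{proof}
Let $\cF$ and $\cH$ be invariant. We may compute $T$ modulo expressions symmetric in $\cF$ and $\cH$, and we indicate this by $\equiv$.
The first term of \eqref{T} is $-2\ip{\nabla_1'\cF,\partial_2\cH}$. By \eqref{inv12}, the second and third give
\[
\ip{\nabla_1\cF,\nabla_1'\cH}-\ip{\nabla_1\cF,\nabla_1\cH}+\ip{\nabla_1'\cF,\nabla_1\cH}\equiv0,
\]
while the fourth is
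\[
\ip{\partial_2\cF+\tfrac12\delta_2\cF,\partial_2\cH-\tfrac12\delta_2\cH}
\equiv\ip{\delta_2\cF,\partial_2\cH}=\ip{\nabla_1'\cF-\nabla_1\cF,\partial_2\cH}.
\]
Thus $T(\cF,\cH)\equiv-2\ip{\partial_1\cF,\partial_2\cH}$, as required.
\end{proof}

\begin{thm}\label{thm:quasi}
{\rm (i)} At $(Q,g)\in G_0^\reg\times G$, the reduced bracket of $\fD$ is
\be
\{F,H\}_\red = \ip{\nabla_1H,\nabla_2F}-\ip{\nabla_1F,\nabla_2H}+\ip{\nabla_2'F,\cR(Q)\nabla_2'H}-\ip{\nabla_2F,\cR(Q)\nabla_2H},
\ee
and $\phi\in C^\infty(G)^G$, as a function of $g$, generates $\dot Q=-(\nabla\phi(g))_0Q$, $\dot g=[g,\cR(Q)\nabla\phi(g)]$.

{\rm (ii)} At $(g,Q)\in G\times G_0^\reg$, it is
\be
\{F,H\}'_\red = \ip{\nabla_2F,\nabla_1H}-\ip{\nabla_2H,\nabla_1F}+\ip{\nabla_1F,\cR(Q)\nabla_1H}-\ip{\nabla_1'F,\cR(Q)\nabla_1'H},
\ee
and $\phi(g)$ generates $\dot Q=(\nabla\phi(g))_0Q$, $\dot g=-[g,\cR(Q)\nabla\phi(g)]$.
\end{thm}
\begin{proof}
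These are \eqref{redG} and \eqref{evol} with $x=Q$, where $\eps=-1$ in (i) and $\eps=1$ in (ii).
\end{proof}

\section{Summary and outlook}
\label{S:6}

We have derived the reduced brackets and evolution equations of \cite{F} from two facts.
On invariant functions, the brackets of all three doubles have the canonical form \eqref{can}.
At a regular diagonal element, off-diagonal symmetric translations are conjugations, by \eqref{key}.
This also explains why the six results look alike. The dynamical $r$-matrix depends only on the
manifold in which the diagonalized variable lives, and the unreduced bracket contributes only a sign.

We have not addressed the degenerate integrability of the reduced systems, which is supported in \cite{F} by heuristic
arguments and is not among its theorems. For the reduction of free motion on the Heisenberg double,
it was later proved on a dense open subset in \cite{F24}.
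It would be interesting to know whether a form like \eqref{can} also shortens the reductions of doubles extended by spin variables.

\appendix
\section{The bracket of the Heisenberg double in the variables $(g,b)$}
\label{sec:A}

Semenov-Tian-Shansky \cite{STS} defined the Heisenberg double as the real manifold $G^\bC$ with the Poisson bracket
\be
\{\Phi,\Psi\}_+ = \ipI{\nabla\Phi,\rho\nabla\Psi}+\ipI{\nabla'\Phi,\rho\nabla'\Psi}, \qquad \rho(Z):=\tfrac12(Z_\cG-Z_\cB),
\label{STS}\ee
where the left and right derivatives are now $\cG^\bC$-valued and taken with respect to $\ipI{-,-}$.
Write the two Iwasawa decompositions of $K\in G^\bC$ as $K=b_Lg^{-1}=g_Lb^{-1}$, with $g,g_L\in G$ and $b,b_L\in B$.
The map $K\mapsto(g,b)$ is a diffeomorphism onto $G\times B$, since $g_L$ and $b_L$ are recovered by factorizing
$b^{-1}g=g_L^{-1}b_L$. We check that it carries \eqref{STS} to \eqref{PBH1}, that is, to \eqref{PBH}.

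Let $\Phi(K)=\cF(g,b)$ and $\Psi(K)=\cH(g,b)$. Along $\dot K=KZ$ we have $\dot g=-g(g^{-1}Zg)_\cG$, and
$L=(K^\tau K)^{-1}$ obeys $\dot L=-ZL-LZ^\tau$. Together with \eqref{cDb} and $\nabla\Phi=K(\nabla'\Phi)K^{-1}$, this gives
\be
-\nabla'\Phi=\cD\cF+g(D_1'\cF)g^{-1}, \qquad -\nabla\Phi=g_L(D_2'\cF)g_L^{-1}+b_L(D_1'\cF)b_L^{-1}.
\ee
The two summands of $-\nabla\Phi$ lie in $\cG$ and $\cB$, respectively. Applied to $\Psi$, this shows that
$K^{-1}(\nabla\Psi)_\cG K=-\cD\cH$, while $(\nabla'\Psi)_\cB=-(\cD\cH)_\cB-D_1\cH$ by \eqref{D1}.
Since $\rho(Z)=Z_\cG-\frac12Z=\frac12Z-Z_\cB$ and $\ipI{\nabla\Phi,\nabla\Psi}=\ipI{\nabla'\Phi,\nabla'\Psi}$, we obtain
\be
\{\Phi,\Psi\}_+ = \ipI{\nabla\Phi,(\nabla\Psi)_\cG}-\ipI{\nabla'\Phi,(\nabla'\Psi)_\cB}
= \ipI{-\nabla'\Phi,\,D_2\cH-D_1\cH},
\ee
which is \eqref{PBH1}.

\end{document}
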